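\documentclass[a4paper]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Locality without the Hill Lemma]
{Locality of restricted Drinfeld vector bundles without the Hill Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Guil Asensio and Trlifaj proved that, for each infinite cardinal
$\kappa$, the notion of a $\kappa$--restricted Drinfeld vector bundle is local.
Their proof combines the Hill Lemma with the structure theory of flat
Mittag--Leffler modules. We give a short proof which needs neither, and starts
from the definitions. The key observation is that in a filtration with
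Mittag--Leffler layers, a finitely generated submodule meets only finitely many
layers. This allows the classical d\'evissage for direct sums to be applied
directly to filtrations.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite[\S2]{D} proposed flat Mittag--Leffler modules as local models for
vector bundles of infinite rank. In order to obtain model category structures,
Estrada, Guil Asensio, Prest and Trlifaj \cite{EGPT} restricted attention to
those modules that are filtered by $\leq\kappa$--presented flat Mittag--Leffler
modules. The corresponding quasi--coherent sheaves are the $\kappa$--restricted
Drinfeld vector bundles.

The definition imposes a condition on every open affine set, so one wants to know
that a single affine covering suffices. For $\kappa=\aleph_0$ this is the
locality of projectivity, due to Raynaud and Gruson \cite[II.\S3]{RG}. The general
case is the main result of Estrada, Guil Asensio and Trlifaj
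\cite[Theorem 1.1]{EGT}:

\begin{theorem}\label{local}
Let $\kappa$ be an infinite cardinal, $X$ a scheme with structure sheaf
$\mathscr R$, and $\mathscr M$ a quasi--coherent sheaf on $X$. Assume that $X$ is
covered by a set $V$ of open affine sets such that, for each $v\in V$, the
$\mathscr R(v)$--module $\mathscr M(v)$ is $\kappa$--restricted flat
Mittag--Leffler. Then $\mathscr M$ is a $\kappa$--restricted Drinfeld vector
bundle.
\end{theorem}

The proof in \cite{EGT} first expands a given filtration into a complete lattice
of submodules by the Hill Lemma \cite[Theorem 4.2.6]{GT}. It then alternates
between members of this lattice and $\leq\kappa$--presented pure submodules, whose
existence comes from the structure theory of flat Mittag--Leffler modules. We know
of no other proof: later works such as \cite{ES} and \cite{BT} quote this one.

Here we dispense with both the lattice and the pure submodules. The d\'evissage of
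a direct sum works because a finitely generated submodule involves only finitely
many summands. The analogue for filtrations is false in general
(Example \ref{example}). However, it is true when the layers are Mittag--Leffler,
by a short induction (Lemma \ref{finite}). So we can work throughout with the one
given filtration, and consider the submodules that fill every layer they meet.
Apart from textbook facts on tensor products, flatness and affine schemes,
everything needed for Theorem \ref{local} is proved below. In particular, we do
not assume the case $\kappa=\aleph_0$.

The outer form of the argument, a countable closure process inside a transfinite
recursion, is the d\'evissage of Kaplansky \cite{K} and Raynaud--Gruson \cite{RG}
(see also \cite{P} and \cite{H}), which is followed in \cite{EGT} as well.
Section \ref{unrestricted} consists of known facts, with their short proofs.
Our contribution is Lemma \ref{finite} and its use in Theorem \ref{descent}. Since
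that lemma is specific to Mittag--Leffler modules, we do not reprove the axiomatic
statement \cite[Theorem 4.2]{EGT} on general properties of modules.

\section{Preliminaries}

All rings are commutative, and $\kappa$ is an infinite cardinal. An $R$--module
$M$ is \emph{Mittag--Leffler} if for all families $(Q_i\mid i\in I)$ of
$R$--modules, the canonical map
$$M\otimes_R\prod_{i\in I}Q_i\longrightarrow\prod_{i\in I}(M\otimes_RQ_i)$$
is injective. A module is \emph{$\leq\kappa$--presented} if it has a presentation
with at most $\kappa$ generators and at most $\kappa$ relations.

A \emph{filtration} of a module $P$ is an increasing chain
$(P_\alpha\mid\alpha\leq\sigma)$ of submodules with $P_0=0$, $P_\sigma=P$, and
$P_\alpha=\bigcup_{\beta<\alpha}P_\beta$ for limit ordinals $\alpha\leq\sigma$.
Its \emph{layers} are the modules $C_\alpha=P_{\alpha+1}/P_\alpha$
($\alpha<\sigma$); zero layers are allowed. A module is
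\emph{$\kappa$--restricted flat Mittag--Leffler} if it has a filtration whose
layers are $\leq\kappa$--presented, flat and Mittag--Leffler. A quasi--coherent
sheaf $\mathscr M$ is a \emph{$\kappa$--restricted Drinfeld vector bundle} if
$\mathscr M(u)$ is such an $\mathscr R(u)$--module for every open affine set $u$.

Given a filtration of $P$ and a submodule $L\subseteq P$, we put
$$\gr_\alpha L=((L\cap P_{\alpha+1})+P_\alpha)/P_\alpha\subseteq C_\alpha.$$
This is the $\alpha$th layer of the filtration
$(L\cap P_\alpha\mid\alpha\leq\sigma)$ of $L$. We say that $L$ \emph{meets} the
layer $C_\alpha$ if $\gr_\alpha L\neq0$, and \emph{fills} it if
$\gr_\alpha L=C_\alpha$. Clearly, $\gr_\alpha$ preserves inclusions and directed
unions. The isomorphism theorems give the layers of any subquotient:

\begin{lemma}\label{layers}
Let $L\subseteq L'$ be submodules of $P$. Then the modules
$(L'\cap(L+P_\alpha))/L$ form a filtration of $L'/L$ with layers isomorphic to
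$\gr_\alpha L'/\gr_\alpha L$.
\end{lemma}

\begin{proof}
These modules clearly form a filtration. By the modular law,
$L'\cap(L+P_\alpha)=L+(L'\cap P_\alpha)$, and the $\alpha$th layer is isomorphic to
\[
(L'\cap P_{\alpha+1})/((L\cap P_{\alpha+1})+(L'\cap P_\alpha))
\cong\gr_\alpha L'/\gr_\alpha L.\qedhere
\]
\end{proof}

\section{Flat Mittag--Leffler modules}\label{unrestricted}

We start with three permanence properties. Parts (1) and (2) go back to \cite{RG},
and the proof of (2) is that of Angerm\"uller \cite[Lemma 5]{An}. For (3), see
\cite{AH}.

\begin{lemma}\label{basic}
Let $R\to S$ be a ring homomorphism and $M$ an $R$--module.
\begin{enumerate}
\item If $M$ is flat Mittag--Leffler, then so is the $S$--module $M\otimes_RS$.
\item The converse holds if $R\to S$ is faithfully flat.
\item A module with a filtration by flat Mittag--Leffler layers is flat
Mittag--Leffler.
\end{enumerate}
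\end{lemma}

\begin{proof}
(1) This follows from the natural isomorphism
$(M\otimes_RS)\otimes_SQ\cong M\otimes_RQ$ for $S$--modules $Q$.

(2) Flatness descends along faithfully flat maps, so $M$ is flat. Given
$R$--modules $Q_i$, consider the maps
$$M\otimes_R\prod_iQ_i\longrightarrow M\otimes_R\prod_i(Q_i\otimes_RS)
\longrightarrow\prod_i(M\otimes_RQ_i\otimes_RS).$$
The first is injective because $M$ is flat and each $Q_i\to Q_i\otimes_RS$ is
injective. The second is injective because $M\otimes_RS$ is Mittag--Leffler over
$S$. Their composition factors through the canonical map
$M\otimes_R\prod_iQ_i\to\prod_i(M\otimes_RQ_i)$, which is therefore injective.

(3) Let $(P_\alpha\mid\alpha\leq\sigma)$ be such a filtration of an $R$--module
$P$. The layers $C_\alpha$ are flat and tensor products commute with direct
limits. Hence for each module $Q$, the modules $P_\alpha\otimes_RQ$ form a
filtration of $P\otimes_RQ$ with layers $C_\alpha\otimes_RQ$, naturally in $Q$.
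Any $0\neq z\in P\otimes_RQ$ thus has a non--zero class $\bar z$ in some layer
$C_\alpha\otimes_RQ$, and for each homomorphism $g:Q\to Q'$,
$$(C_\alpha\otimes g)(\bar z)\neq0\quad\text{implies}\quad(P\otimes g)(z)\neq0.$$
As $C_\alpha$ is flat, the premise holds whenever $g$ is injective, so $P$ is flat.
As $C_\alpha$ is Mittag--Leffler, for $Q=\prod_iQ_i$ the premise holds for one of
the projections $g:Q\to Q_i$, so $P$ is Mittag--Leffler.
\end{proof}

The first claim of the next lemma is essentially due to Goodearl
\cite[Theorem 1]{Go}. For the second, compare \cite[Lemma 4.3]{EGT}.

\begin{lemma}\label{goodearl}
Let $K\subseteq P$ be $R$--modules such that $P/K$ is Mittag--Leffler, and let $Y$
be a finitely generated submodule of $P$. Then $Y\cap K$ is contained in a
finitely generated submodule of $K$.

Consequently, all $\leq\kappa$--generated Mittag--Leffler modules are
$\leq\kappa$--presented.
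\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ generate $Y$, and put $I=Y\cap K$. Write each $x\in I$ as
$x=\sum_jy_jr_j(x)$. This defines $r_1,\dots,r_m\in R^I$. The canonical map
$P\otimes_RR^I\to P^I$ takes $z=\sum_jy_j\otimes r_j$ to the family
$(x\mid x\in I)$, which lies in $K^I$. Since $P/K$ is Mittag--Leffler, the image
of $z$ in $(P/K)\otimes_RR^I$ is zero. By right exactness,
$z=\sum_{l=1}^nk_l\otimes t_l$ for some $k_l\in K$ and $t_l\in R^I$. Comparing
coordinates in $P^I$, we get $x=\sum_lk_lt_l(x)$ for all $x\in I$. So
$I\subseteq k_1R+\dots+k_nR$.

If $P$ is free of rank $\leq\kappa$, then $P$ is a union of at most $\kappa$
finitely generated submodules $Y$. By the first claim, $K$ is then
$\leq\kappa$--generated. This proves the second claim.
\end{proof}

\section{Descent in the restricted case}

The following finiteness property takes the place of the Hill Lemma. Its proof is
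an induction of the kind used there to find small members of the lattice, but it
involves neither a choice of generators for the layers nor a bound on their size.

\begin{lemma}\label{finite}
Let $(P_\alpha\mid\alpha\leq\sigma)$ be a filtration of $P$ with Mittag--Leffler
layers. Then each finitely generated submodule $Y$ of $P$ meets only finitely many
layers. Hence each $\leq\kappa$--generated submodule meets at most $\kappa$ layers.
\end{lemma}

\begin{proof}
We use induction on the least $\beta$ with $Y\subseteq P_\beta$. The case
$\beta=0$ is trivial, and $\beta$ is not a limit ordinal because $Y$ is finitely
generated. Let $\beta=\alpha+1$. Lemma \ref{goodearl}, applied to
$P_\alpha\subseteq P_{\alpha+1}$, gives a finitely generated module $Y'$ with
$Y\cap P_\alpha\subseteq Y'\subseteq P_\alpha$. Then $\gr_\gamma Y=0$ for
$\gamma>\alpha$, and $\gr_\gamma Y\subseteq\gr_\gamma Y'$ for $\gamma<\alpha$. By
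the inductive premise, $Y'$ meets only finitely many layers, and hence so does $Y$.

Finally, a $\leq\kappa$--generated module is a directed union of at most $\kappa$
finitely generated submodules.
\end{proof}

\begin{example}\label{example}
Flat layers would not suffice. Let $F$ be a field and $P=R=F^\omega$. Let $P_n$
($n<\omega$) consist of the sequences supported in $\{0,\dots,n-1\}$, and put
$P_\omega=\bigcup_nP_n$ and $P_{\omega+1}=P$. All the layers are cyclic, and they
are flat because $R$ is von Neumann regular. Yet the cyclic module $P$ meets every
one of them.
\end{example}

\begin{theorem}\label{descent}
Let $R\to S$ be a faithfully flat ring homomorphism and $M$ an $R$--module. Assume
that the $S$--module $P=M\otimes_RS$ has a filtration
$(P_\alpha\mid\alpha\leq\sigma)$ whose layers $C_\alpha$ are
$\leq\kappa$--generated, flat and Mittag--Leffler. Then $M$ is a
$\kappa$--restricted flat Mittag--Leffler $R$--module.
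\end{theorem}

\begin{proof}
For $N\subseteq M$, we view $N_S=N\otimes_RS$ as a submodule of $P$. Call $N$
\emph{adapted} if $N_S$ fills every layer that it meets, that is, if
$\gr_\alpha N_S\in\{0,C_\alpha\}$ for all $\alpha<\sigma$. The zero submodule is
adapted, and so is the union of any chain of adapted submodules.

If $N\subseteq N'$ are adapted, then by Lemma \ref{layers} the module
$(N'/N)\otimes_RS\cong N'_S/N_S$ has a filtration whose $\alpha$th layer is $0$ or
$C_\alpha$. So $N'/N$ is flat Mittag--Leffler by parts (3) and (2) of
Lemma \ref{basic}. If $N'/N$ is $\leq\kappa$--generated, then it is
$\leq\kappa$--presented by Lemma \ref{goodearl}.

It therefore suffices to find, for each adapted $N\neq M$, an adapted
$N'\supsetneq N$ such that $N'/N$ is $\leq\kappa$--generated. Indeed, starting
from $0$, repeating this step, and taking unions at limit ordinals, we then reach
$M$ and obtain the required filtration.

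We construct submodules $N\subsetneq N^0\subseteq N^1\subseteq\dots$ of $M$ with
each $N^i/N$ $\leq\kappa$--generated. Let $N^0=N+xR$ for some $x\in M\setminus N$.
Given $N^i$, put
$$A_i=\{\alpha<\sigma\mid\gr_\alpha N^i_S\neq\gr_\alpha N_S\}.$$
The filtration of $P/N_S$ given by Lemma \ref{layers} has Mittag--Leffler layers,
since $N$ is adapted. By the same lemma, $A_i$ indexes exactly those of its layers
that are met by the $\leq\kappa$--generated submodule $N^i_S/N_S$. So
$|A_i|\leq\kappa$ by Lemma \ref{finite}. For each $\alpha\in A_i$, choose at most
$\kappa$ elements generating $P_{\alpha+1}$ modulo $P_\alpha$, and write each of
them as a finite sum of tensors $m\otimes s$. Let $N^{i+1}$ be generated by $N^i$
and all the elements $m$ that occur. Then $N^{i+1}/N$ is $\leq\kappa$--generated,
and $\gr_\alpha N^{i+1}_S=C_\alpha$ for all $\alpha\in A_i$.

Let $N'=\bigcup_{i<\omega}N^i$. Then $N'/N$ is non--zero and
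$\leq\kappa$--generated. If $\alpha$ belongs to some $A_i$, then
$\gr_\alpha N'_S=C_\alpha$. Otherwise, $\gr_\alpha N'_S=\gr_\alpha N_S$. So $N'$
is adapted.
\end{proof}

The passage to schemes is the standard one (cf.\ \cite[\S3]{EGT}).

\begin{proof}[Proof of Theorem \ref{local}]
Recall that for open affine sets $w\subseteq w'$, the homomorphism
$\mathscr R(w')\to\mathscr R(w)$ is flat and
$\mathscr M(w)\cong\mathscr M(w')\otimes_{\mathscr R(w')}\mathscr R(w)$.

Let $u$ be an open affine set. Since $u$ is quasi--compact, it is a union of
finitely many open affine sets $u_j$ ($j<n$), each contained in some $v_j\in V$.
Put $R=\mathscr R(u)$, $S_j=\mathscr R(u_j)$, and $S=\prod_{j<n}S_j$. The
homomorphism $R\to S$ is flat and $\Spec S\to\Spec R$ is onto, so $R\to S$ is
faithfully flat. Moreover,
$\mathscr M(u)\otimes_RS\cong\bigoplus_{j<n}\mathscr M(u_j)$.

Tensor the given filtration of $\mathscr M(v_j)$ with $S_j$. By flatness and
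Lemma \ref{basic}(1), we get a filtration of $\mathscr M(u_j)$ whose layers are
$\leq\kappa$--generated flat Mittag--Leffler $S_j$--modules. Each such layer $C$
has the same properties over $S$. Indeed, if $e_j\in S$ is the idempotent with
$e_jS=S_j$, then $C\otimes_SQ\cong C\otimes_{S_j}e_jQ$ for all $S$--modules $Q$,
and the functor $Q\mapsto e_jQ$ is exact and preserves products. Concatenating
these $n$ filtrations, we see that Theorem \ref{descent} applies to
$M=\mathscr M(u)$.
\end{proof}

\begin{remark}
Theorem \ref{descent} remains true when $R\to S$ is only a pure monomorphism,
because Lemma \ref{basic}(2) holds for such maps by \cite[Lemmas 5 and 6]{An}.
In the proof, define $N_S$ as the image of $N\otimes_RS$ in $P$. If $N$ is
adapted, then $(M/N)\otimes_RS\cong P/N_S$ is flat Mittag--Leffler by
Lemmas \ref{layers} and \ref{basic}(3). So $M/N$ is flat, whence
$N\otimes_RS\cong N_S$. The rest of the proof is unchanged.
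\end{remark}

\end{document}
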